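# On the Diversity Needed for Secrecy in the $K$-User Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*— Interference alignment gives a secrecy sum rate that grows linearly with the number of users $K$, but the known schemes that do so at finite SNR use a number of frequency slots $F$ that is exponential in $K^2$. This paper shows that no code avoids this cost when the eavesdropper has $\theta K$ antennas, for any fixed $\theta\in(0,1)$, and its gains are unknown to the network. At every fixed power $P\ge1$, and more generally whenever $\log P=o(\log K)$, the secrecy sum capacity is of order $K\log(2+P)$ if and only if $\log F=\Omega(K^2)$. The converse covers nonlinear and lattice codes of unbounded block length, designed with perfect knowledge of all legitimate gains. Its proof shows that a signal can be hidden only in directions where the inputs are random at a fine scale, and that this randomness acts as Gaussian noise at the legitimate receivers unless the diversity is exponential.

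## I. INTRODUCTION

Koyluoglu, El Gamal, Lai and Poor [1] showed that interference can help secrecy. Using the alignment scheme of Cadambe and Jafar [2], they obtained positive secure degrees of freedom (DoF) for every user of a frequency-selective interference channel, even without channel state information (CSI) about the eavesdropper. For a single-antenna eavesdropper, the sum secure DoF was later found to be $K(K-1)/(2K-1)$ with eavesdropper CSI [3] and $(K-1)/2$ without it [4].

These results let the SNR tend to infinity with $K$ fixed, so they do not say what resources a large network needs. Lattice alignment [5] uses no diversity, but requires an SNR that grows very rapidly with $K$. The schemes that scale linearly at finite SNR [6], [7] use a number of channel realizations at least exponential in $K^2$. Whether such a cost is fundamental is a well-known question. The published converses concern restricted schemes. For vector space alignment, Bresler and Tse [8] settled $K=3$, and Li and Özgür [9] proved a DoF gap of order at least $F^{-1/2}$ for $K\ge4$. Krishnasamy, Niesen and Gupta [10] bounded single-symbol phase alignment at fixed SNR. We know of no published exponential lower bound for general codes, which can align through arithmetic structure as well as through subspaces.

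In this work, we answer the question for the external eavesdropper model without CSI, when the eavesdropper has $\theta K$ antennas. Equivalently, there are $\theta K$ colluding single-antenna eavesdroppers. We show that the threshold for linear scaling is $F=e^{\Theta(K^2)}$, for all codes. The secrecy requirement is what controls lattice codes. Where the inputs are discrete, the eavesdropper resolves them. Where they are not, a dimension-free Fisher information inequality turns them into Gaussian noise, and a random matrix estimate shows that this noise cannot be aligned away.

Some ingredients have precedents. Lemma 1 is related to the projection proofs of the entropic central limit theorem [11]. The averaging over random gains in Lemma 2 is in the spirit of [12], [13]. The principle that unknown gains prevent alignment underlies [14], although Lemma 3 is proved differently. The achievable scheme combines the monomial subspaces of [2], [7] with cooperative jamming [15].

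## II. SYSTEM MODEL

*A. The Channel and the Codes*

In frequency slot $f\in\{1,\dots,F\}$ and time slot $t\in\{1,\dots,n\}$, receiver $i$ and the eavesdropper observe

$$Y_i(f,t)=\sum_{j=1}^K h_{ij}(f)X_j(f,t)+Z_i(f,t),\qquad Y_e(f,t)=\sum_{j=1}^K g_j(f)X_j(f,t)+Z_e(f,t).$$

The eavesdropper has $N=\lfloor\theta K\rfloor$ antennas, so $g_j(f)\in\mathbb R^N$. All noises are independent and standard Gaussian. The gains $h_{ij}(f)$ are i.i.d. with a density on $[-1,1]$ and variance $v>0$, and every node knows them. The vectors $g_j(f)$, collectively $G$, are i.i.d. standard Gaussian and are known only to the eavesdropper. All gains are fixed in time.

Transmitter $j$ maps a uniform message $W_j$ and private randomness to $X_j\in\mathbb R^D$, where $D=nF$ and $\mathbb E|X_j|^2\le DP$ with $P\geq 1$. The messages and private randomness of different users are independent. Write $W=(W_1,\dots,W_K)$.

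A rate tuple, in nats per time-frequency slot, is achievable if for every $\epsilon>0$ there are arbitrarily long codes with rates within $\epsilon$ of it, error probabilities at most $\epsilon$, and

$$I(W;Y_e)\le\epsilon D\quad\text{for a set of values of $G$ of probability at least }\tfrac12 . \tag{1}$$

The secrecy sum capacity $C_s$ is the supremum of the achievable sum rates. It depends on the legitimate gains. Requirement (1) is deliberately weak, which strengthens the converse. Our codes meet a much stronger one. We put

$$L=\log(2+P),\qquad \beta=\frac{\log F}{K^2},\qquad \gamma=\frac{L}{\log K}.$$

*B. Notation and Standard Facts*

Constants $c,C>0$ depend only on $\theta$ and the law of $h_{ij}(f)$. Matrices on $\mathbb R^D$ are divided into $F^2$ blocks of size $n\times n$, and *block diagonal* refers to this division. The matrix $H_{ij}$ multiplies block $f$ by $h_{ij}(f)$, and $G_jX_j\in\mathbb R^{ND}$ is the contribution of user $j$ to $Y_e$. Both operations commute with block diagonal maps. The symbols $Z,Z'$ denote fresh standard Gaussian vectors unless stated otherwise, and $J(\cdot)$ is the Fisher information matrix.

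For a precision matrix $B\succeq0$, let

$$I_j(B)=I(X_j;B^{1/2}X_j+Z),\qquad E_j(B)=\mathbb E\,\mathrm{Cov}(X_j\mid B^{1/2}X_j+Z).$$

Then $I_j$ is increasing and $E_j$ is decreasing in $B$. For $B\succ0$ we have $E_j(B)\preceq B^{-1}$ and $\nabla I_j=E_j/2$ [16]. We also use the Gaussian bound: if $Z$ is independent of $(X,S)$, then $I(X;X+Z\mid S)\le\frac12\mathbb E|X-\hat X(S)|^2$ for any estimate $\hat X$.

For slots $f,f'$, define the $K\times K$ matrix

$$\Gamma^{ff'}_{ij}=h_{ij}(f)h_{ij}(f')-\mathbb E[h_{ij}(f)h_{ij}(f')].$$

Its entries are independent, centered and bounded, so its operator norm exceeds $C(\sqrt K+u)$ with probability at most $2e^{-u^2}$ [17, Thm. 4.4.5]. By a union bound, with probability at least $1-2e^{-K}$,

$$\max_{f,f'}\|\Gamma^{ff'}\|^2\le C(K+\log F). \tag{2}$$

Apart from boundedness, this is the only property of the legitimate gains used in the converse.

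## III. THE $K$-USER CHANNEL WITH SUBEXPONENTIAL DIVERSITY

We begin with a statement about sums of independent vectors. Whatever remains uncertain about them at a resolution finer than the noise adds up like Gaussian noise. The bound does not depend on the dimension, so it applies to codes of any length.

*Lemma 1:* Let $X_1,\dots,X_m$ be independent vectors with finite second moments, and let $Z\sim\mathcal N(0,\Lambda)$ be independent of them, with $\Lambda\succ0$. Let $\mu\ge\sqrt m$ and $\Sigma=\sum_k E_k(\mu\Lambda^{-1})$. Then $Y=Z+\sum_kX_k$ satisfies $J(Y)\preceq2(\Lambda+\Sigma)^{-1}$. Moreover, for any independent nondegenerate Gaussian vector $V$,

$$I(V;Y+V)\le\tfrac12\log\det\big(I+2(\Lambda+\Sigma)^{-1}\mathrm{Cov}\,V\big). \tag{3}$$

The next lemma splits the signal space of an arbitrary code into two parts. On the range of a projection $\Pi$, the inputs have little entropy even at the fine precision $\sqrt b$. On its complement, the interference drowns the desired signal at most receivers.

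*Lemma 2:* Let $0<\tau\le1$, $\mu_0\ge2$ and $\mu_t=\mu_0^{(3/2)^t}$. Let $b=\mu_{q-1}^2\le K$ for some integer $q\ge1$, and assume (2). For every code there is a block diagonal orthogonal projection $\Pi$ such that, with $S_j=\Pi X_j+Z'_j$,

$$\frac1{KD}\sum_jI_j(\sqrt b\,\Pi)\le\tau\log b+\log\Big(1+\frac{3\mu_0P}{\tau}\Big)+1, \tag{4}$$

$$\frac1{KD}\sum_i\big[I(W_i;Y_i)-I(W_i;S_i)\big]\le C\Big[\frac1{\tau\sqrt{\mu_0}}+\Big(\beta+\frac bK\Big)\frac{\log b}{\tau}+\frac{P}{b^{1/4}}\Big]. \tag{5}$$

The eavesdropper can apply $\Pi$ to its observation. The third lemma shows that it then learns almost everything that $S_j$ contains. The reason is that a signal arriving with a random gain can be masked only by interference that has entropy at every scale, and (4) excludes this.

*Lemma 3:* Let $\tilde X_1,\dots,\tilde X_K\in\mathbb R^D$ be independent of each other and of $G$, with $\mathbb E|\tilde X_j|^2\le DP$. Put

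$$\tilde Y=\sum_jG_j\tilde X_j+Z,\qquad \bar I=\frac1{KD}\sum_jI(\tilde X_j;b^{1/4}\tilde X_j+Z').$$

Suppose that $w\ge2$, $N\ge\max\{8,\sqrt b\}$, and $r=\lfloor\log\sqrt b/\log(w^2(1+P))\rfloor\ge1$. Then, for every $j$,

$$\frac1D\,I(\tilde X_j;\tilde X_j+Z'\mid\tilde Y,G)\le\frac6w+\frac2N\log(2+2N^2P)+\frac{4K}{Nr}\Big(\bar I+\frac12\Big). \tag{6}$$

The three lemmas are proved in Sections VI.A–C. Together they show that whatever the receivers can decode, the eavesdropper can nearly decode as well.

*Theorem 4:* Let $\beta\le1$ and $\gamma\le1$. With probability at least $1-2e^{-K}$ over the legitimate gains,

$$C_s\le C\,KL\Big(\beta^{1/3}\log\frac2\beta+\gamma\log^2\frac2\gamma\Big),$$

where the first term is read as zero when $F=1$.

*Proof:* See Section VI.D. ∎

The bound remains valid if the messages must also be kept from the unintended receivers, since that only removes codes.

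## IV. THE $K$-USER CHANNEL WITH EXPONENTIAL DIVERSITY

For achievability, let $k$ users send messages while the others jam. All users transmit in one subspace, which is aligned at the $k$ active receivers. This involves about $kK$ gains and therefore needs $e^{O(kK)}$ slots. We rescale the subspace so that it is spread evenly over the slots. The jamming then overloads the eavesdropper, and the leakage per user is bounded independently of $P$ and $K$.

*Theorem 5:* For all sufficiently large $K$, all $F$, and $1\le P\le K$, with probability at least $1-C/K^2$ over the legitimate gains,

$$C_s\ge cL\min\Big\{K,\Big\lfloor\frac{c\log F}{K}\Big\rfloor\Big\}.$$

This rate is achievable with $I(W;Y_e)\le\epsilon$ for a set of values of $G$ of probability at least $1-1/K$.

*Proof:* See Section VI.E. ∎

Theorems 4 and 5 immediately give the threshold.

*Corollary 6:* Fix $\theta\in(0,1)$, and let $K\to\infty$ with $P\ge1$ and $\log P=o(\log K)$. If $\log F=o(K^2)$, then $C_s/(KL)\to0$ in probability. If $\log F=\Omega(K^2)$, then $C_s=\Theta(KL)$ with probability tending to one.

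## V. CONCLUSIONS

Interference can give a large network a secrecy sum rate linear in $K$ at finite SNR, even against an eavesdropper with almost as many antennas as there are users. It does so exactly when the diversity is at least exponential in $K^2$. The cost is therefore a property of the channel, and longer or nonlinear codes do not remove it.

Two questions remain open. First, for small $\beta$ our bounds on $C_s/(KL)$ are of order $\beta$ and, up to a logarithm, $\beta^{1/3}$. Second, the converse uses the eavesdropper's many antennas in an essential way. It does not settle the single-antenna case or the channel without secrecy.

## VI. APPENDIX

*A. Proof of Lemma 1*

After a linear change of variables, $\Lambda=I$. Write $E_k=E_k(\mu I)$. Let $Z_k$ be $Z/\mu$ plus an independent Gaussian vector of covariance $(\mu^{-1}-\mu^{-2})I$. Then $Z_k\sim\mathcal N(0,I/\mu)$, and $Z-Z_k$ is independent of $Z_k$. Put

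$$\xi_k=X_k-\mathbb E[X_k\mid X_k+Z_k],\qquad \zeta_k=\mathbb E[\xi_k\mid X_k,Z],\qquad \phi_k=\mathbb E[\xi_k\mid Z].$$

The vector $Y$ is the sum of $X_k+Z_k$ and a vector independent of $(X_k,Z_k)$, so $\mathbb E[\xi_k\mid Y]=0$. Also $\zeta_k=\mathbb E[\xi_k\mid X_1,\dots,X_m,Z]$, and $Y$ is a function of these variables. Hence $\mathbb E[\zeta_k\mid Y]=0$.

Expand $\phi_k$ in Hermite polynomials of $Z$. Its mean is zero. Its linear part is $-E_kZ$, because

$$\mathbb E\,\xi_kZ^T=\mathbb E\,\xi_kZ_k^T=-\mathbb E\,\xi_kX_k^T=-E_k.$$

The vectors $Z$ and $\sqrt\mu Z_k$ have correlation $\mu^{-1/2}$. Passing from $\mathbb E[\xi_k\mid Z_k]$ to $\phi_k$ thus multiplies the Hermite component of degree $p$ by $\mu^{-p/2}$. So the nonlinear part $\psi_k$ of $\phi_k$ has covariance at most $\mu^{-2}E_k$, and $\mathrm{Cov}\sum_k\psi_k\preceq m\mu^{-2}\Sigma\preceq\Sigma$.

Given $Z$, the vectors $\zeta_k-\phi_k$ are independent and centered. Their sum therefore has covariance at most $\Sigma$ and is orthogonal to all functions of $Z$. It follows that $\sum_k\zeta_k=-\Sigma Z+\Delta$, where $\Delta$ is uncorrelated with $Z$ and $\mathrm{Cov}\,\Delta\preceq2\Sigma$.

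The score of $Y$ is $-\mathbb E[Z\mid Y]$, and

$$\mathbb E[Z\mid Y]=\mathbb E\Big[Z+(I+\Sigma)^{-1}\sum_k\zeta_k\,\Big|\,Y\Big]=(I+\Sigma)^{-1}\mathbb E[Z+\Delta\mid Y].$$

Hence $J(Y)\preceq(I+\Sigma)^{-1}(I+2\Sigma)(I+\Sigma)^{-1}\preceq2(I+\Sigma)^{-1}$.

The matrix Fisher information inequality [18] gives $J(Y+\sqrt tV)^{-1}\succeq J(Y)^{-1}+t\,\mathrm{Cov}\,V$. Integrating de Bruijn's identity over $t\in[0,1]$ gives (3). ∎

*B. Proof of Lemma 2*

**Choice of $\Pi$.** Let $M=2\mu_0/\tau$. Let $B$ maximize

$$\tau\Big(\log\det B-\frac{\mathrm{tr}B}{b}\Big)-\frac2K\sum_jI_j(MI+B)$$

over positive definite block diagonal matrices. A maximizer exists because the objective tends to $-\infty$ at the boundary and at infinity. Write $E_j=E_j(MI+B)$, and let $\bar E$ be the block diagonal part of $\frac1K\sum_jE_j$. Stationarity gives

$$R:=\tau B^{-1}=\bar E+\frac\tau bI. \tag{7}$$

Since $0\preceq\bar E\preceq I/M$ and $b\ge\tau M$, we obtain $\mu_0I\preceq B\preceq bI$. Comparing the objective at $B$ and at $I$ gives

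$$\frac2K\sum_jI_j(MI+B)\le D\big[\tau\log b+\log(1+(M+1)P)+1\big].$$

Let $\Pi$ be the spectral projection of $B$ onto $[\sqrt b,\infty)$. Then $\sqrt b\,\Pi\preceq B$, and (4) follows.

**Raising the noise.** Fix a receiver $i$, and let $U_i=\sum_{j\ne i}H_{ij}X_j$. Let $Z^{(0)}$ be its noise. For $0\le t<q$, put $Z^{(t+1)}=Z^{(t)}+V_t$, with independent $V_t\sim\mathcal N(0,(\mu_{t+1}-\mu_t)B^{-1})$. The covariance of $Z^{(t)}$ is

$$\Lambda_t=I+(\mu_t-\mu_0)B^{-1}\succeq\mu_tB^{-1}.$$

We bound the entropy increment $\delta_{it}=I(V_t;U_i+Z^{(t+1)})$.

Write $\mu=\mu_t$ and $m=\lfloor\mu^2\rfloor\le b$. Let $\mathcal J$ be a uniformly random set of $m$ users. Define $\Sigma_{\mathcal J}$ and $\Delta_i$ by

$$\Sigma_{\mathcal J}=\frac1m\sum_{j\in\mathcal J}H_{ij}E_jH_{ij}=\frac{(\mathbb Eh)^2}{K}\sum_jE_j+v\bar E+R^{1/2}\Delta_iR^{1/2},$$

where $\mathbb Eh$ is the mean of a legitimate gain.

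Suppose first that $i\notin\mathcal J$. Removing the users outside $\mathcal J$ from $U_i$ can only increase $\delta_{it}$. Apply Lemma 1 to the vectors $H_{ij}X_j$, $j\in\mathcal J$, with noise covariance $\Lambda_t$. Because $\mu H_{ij}\Lambda_t^{-1}H_{ij}\preceq B$, their error covariances are at least $H_{ij}E_jH_{ij}$. Since $\mathrm{Cov}\,V_t\preceq(\mu^{3/2}/\tau)R$, (3) yields

$$\delta_{it}\le\frac12\log\det\Big(I+\frac{2\mu^{3/2}}{\tau}A^{-1}\Big),\qquad A=R^{-1/2}(\Lambda_t+m\Sigma_{\mathcal J})R^{-1/2}.$$

We have two lower bounds on $A$. From $\Lambda_t\succeq\mu B^{-1}$ we get $A\succeq(\mu/\tau)I$. From $\Lambda_t\succeq(m\tau/b)I$, (7) and $v\le1$, we get $A\succeq m(vI+\Delta_i)$. Thus at most $4\|\Delta_i\|_F^2/v^2$ eigenvalues of $A$ lie below $mv/2$, where $\|\cdot\|_F$ is the Frobenius norm. Therefore

$$\delta_{it}\le C\Big(\frac{D}{\tau\sqrt\mu}+\|\Delta_i\|_F^2\log\mu\Big). \tag{8}$$

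The event $i\in\mathcal J$ has probability $m/K$. On it we use $\delta_{it}\le I(V_t;Z^{(t+1)})\le CD\log\mu$.

To estimate $\Delta_i$, let $\tilde E_j=R^{-1/2}E_jR^{-1/2}$. Then $\tilde E_j\preceq I/\tau$, and $\frac1K\sum_j\mathrm{tr}\tilde E_j=\mathrm{tr}(R^{-1}\bar E)\le D$. Hence

$$\frac1K\sum_j\|\tilde E_j\|_F^2\le\frac D\tau. \tag{9}$$

The variance of $\Delta_i$ under sampling without replacement is therefore at most $D/(\tau m)$. The mean of $\Delta_i$ over $\mathcal J$ has $(f,f')$ block $\frac1K\sum_j\Gamma^{ff'}_{ij}\tilde E_j(f,f')$. Apply (2) to each matrix entry, viewed as a vector indexed by $j$, and sum using (9). This gives

$$\frac1K\sum_i\mathbb E_{\mathcal J}\|\Delta_i\|_F^2\le\frac{CD}{\tau}\Big(\frac1m+\frac1K+\beta\Big).$$

The estimate is deterministic given (2), so the dependence of the code on the gains is harmless.

Average (8) over $i$ and $\mathcal J$, and sum over $t$. Since $\sum_t\mu_t^{-1/2}\le C\mu_0^{-1/2}$ and $\sum_{t<q}\log\mu_t\le C\log b$,

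$$\frac1{KD}\sum_{i,t}\delta_{it}\le C\Big[\frac1{\tau\sqrt{\mu_0}}+\Big(\beta+\frac bK\Big)\frac{\log b}\tau\Big]. \tag{10}$$

**Comparison with $S_i$.** Let $V=\sum_tV_t$. We have $h(Y_i)\le h(Y_i+V)$, and

$$h(Y_i+V\mid W_i)-h(Y_i\mid W_i)=I(V;Y_i+V\mid W_i)\le I(V;U_i+Z^{(q)})=\sum_t\delta_{it}.$$

Subtracting, and then revealing the other inputs, gives

$$I(W_i;Y_i)\le I(W_i;H_{ii}X_i+Z^{(q)})+\sum_t\delta_{it}.$$

Now $\mu_q=b^{3/4}$, so $H_{ii}\Lambda_q^{-1}H_{ii}\preceq\Pi+b^{-1/4}I$. The observation $H_{ii}X_i+Z^{(q)}$ is thus a degraded version of the pair $(S_i,\,b^{-1/8}X_i+Z)$. By the Gaussian bound, it carries at most $I(W_i;S_i)+\frac12DPb^{-1/4}$ nats about $W_i$. Together with (10), this proves (5). ∎

*C. Proof of Lemma 3*

Center the inputs and fix $j$. Let $a$ be the left side of (6), and let $U=\sum_{l\ne j}G_l\tilde X_l$. All information quantities below are conditioned on all gains and averaged over them. Put $\varphi(s)=I(U;U+\sqrt sZ)$, $\lambda=w^2(1+P)$, and $m=\lfloor N/2\rfloor-1\ge N/4$. We claim that, whenever $1\le s\le N/w$,

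$$m\,aD\le\varphi(s)-\varphi(\lambda s)+\frac{6mD}{w}+\frac D2\log(2+2N^2P). \tag{11}$$

Take independent copies $X^1,\dots,X^m$ of $\tilde X_j$, and let $S^u=X^u+Z^u$ with fresh standard noises. Write $X$ and $S$ for these collections. Let $\epsilon^2=sw/N$. Give copy $u$ the gains

$$G^u=\sqrt{1-\epsilon^2}\,G^0+\epsilon\hat G^u,$$

where $G^0,\hat G^1,\dots,\hat G^m$ are fresh independent copies of $G_j$. Each $G^u$ has the law of $G_j$, but all of them are close to one direction. Define

$$Y^*=U+\sum_uG^uX^u+\sqrt sZ,\qquad U'=U+\sqrt sZ',$$

and obtain $U''$ from $U'$ by adding independent noise of variance $(\lambda-1)s$.

Given the other copies, $Y^*$ is a degraded version of $U+G^uX^u+Z$. The chain rule for $h(S\mid Y^*)$ therefore gives

$$I(X;S\mid Y^*)\ge m\,aD.$$

In the other direction, $S$ depends on the remaining variables only through $X$, and $(U',U'')$ depends on them only through $U$. Hence

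$$\begin{aligned}I(X;S\mid Y^*)&\le I(X;S\mid Y^*,U')+I(U;U'\mid Y^*)\\&\le I(X;S\mid Y^*,U')+I(U;U''\mid Y^*)+\varphi(s)-\varphi(\lambda s).\end{aligned}$$

For the first term, project $Y^*-U'$ in each slot orthogonally to that slot's vector in $G^0$. What remains is $\epsilon$ times an $(N-1)\times m$ standard Gaussian matrix applied to $X$, plus noise of variance $2s$. By the formula for the mean of an inverse Wishart matrix, least squares estimates $X$ with total mean square error

$$\frac{2sD}{\epsilon^2}\cdot\frac{m}{N-m-2}\le\frac{8mD}{w}.$$

So the first term is at most $4mD/w$.

For the second term, use $Y^*$ as an estimate of $U$. Orthogonally to $G^0$, the error has at most $ND$ coordinates, of average second moment at most $\epsilon^2mP+s\le s(wP+1)$. They contribute at most $ND(wP+1)/(2\lambda)\le2mD/w$. Along $G^0$ there are $D$ coordinates, of average second moment at most $N^2P+s$. They contribute at most $\frac D2\log(2+2N^2P)$. This proves (11).

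Let $s_0=N/\sqrt b$. Sum (11) over $s=s_0\lambda^t$ for $0\le t<r$, which is allowed because $s_0\ge1$ and $s_0\lambda^r\le N$. The differences of $\varphi$ add up to at most $\varphi(s_0)$.

To bound $\varphi(s_0)$, reveal every $b^{1/4}\tilde X_l+Z'_l$, at a cost of $KD\bar I$. The remaining mean square error in $U$ is at most $NKD/\sqrt b$. The Gaussian bound then gives $\varphi(s_0)\le KD(\bar I+\frac12)$. Dividing by $rmD$ proves (6). ∎

*D. Proof of Theorem 4*

Assume (2), and let

$$x=\beta^{1/3}\log(2/\beta)+3\gamma\log^2(2/\gamma),\qquad \ell=\log(1/x).$$

Since $C_s\le KL/2$, we may assume that $x$ is below a small constant. Then $\beta$ and $\gamma$ are small and $K$ is large. From $x\ge\beta^{1/3}$ and $x\ge\gamma$ we obtain

$$\beta\le(x/\ell)^3,\qquad \log K\ge3\ell^2L/x.$$

Choose $w=1/x$, $\tau=x/\ell$ and $\mu_0=(x\tau)^{-2}$. Let $q$ be the least integer for which $\log b\ge\ell^2L/x$. Then $\log b\le\frac32\ell^2L/x$, so $b\le\sqrt K$ and $b/K\le(x/\ell)^3$.

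Given any code, take $\Pi$ from Lemma 2. With these parameters, the right side of (5) is at most $CxL$, and the right side of (4) is at most $C\ell L$.

The projection $\Pi$ does not depend on $G$, so Lemma 3 applies to $\tilde X_j=\Pi X_j$. Here $\bar I\le C\ell L$ and $r\ge c\ell/x$, so the right side of (6) is at most $CxL$. The eavesdropper can produce $\tilde Y$ from $Y_e$ by applying $\Pi$ at each antenna and adding noise in the complement. Consequently

$$\sum_jI(X_j;S_j\mid Y_e,G)\le CKDxL.$$

By Markov's inequality, some value of $G$ satisfies (1) and has $\sum_jI(X_j;S_j\mid Y_e)\le3CKDxL$. For this value, independence of the users gives

$$\sum_iI(W_i;S_i)=I(W;S_1,\dots,S_K)\le I(W;Y_e)+\sum_jI(X_j;S_j\mid Y_e)\le\epsilon D+3CKDxL.$$

Adding (5) bounds $\frac1D\sum_iI(W_i;Y_i)$ by $\epsilon+C'KxL$. Fano's inequality completes the proof. ∎

*E. Proof of Theorem 5*

Let $\eta=(1-\theta)/8$ and $k=\min\{\lfloor\eta K\rfloor,\lfloor c_0\log F/K\rfloor\}$, where $c_0$ is a small constant. We may assume $k\ge1$. Let $\mathcal A$ be the set of the first $k$ users. The other users jam.

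**The subspace.** Regard the $\nu=k(K-1)$ gains $h_{ij}$ with $i\in\mathcal A$ and $j\ne i$ as variables. Put

$$d=\lceil\nu/\eta\rceil,\qquad r=\binom{\nu+d}{\nu},\qquad F_0=\lceil(1+2\eta)r\rceil .$$

Then $\log F_0\le CkK$. For small $c_0$, at least half of the slots can be divided into at least $K^3$ groups of size $F_0$. We treat each group separately.

Let $\mathcal V,\mathcal U\subset\mathbb R^{F_0}$ consist of the evaluations, at the slots of the group, of the polynomials of degree at most $d$ and $d+1$, respectively. Then $H_{ij}\mathcal V\subset\mathcal U$ for $i\in\mathcal A$ and $j\ne i$, and $\dim\mathcal U\le(1+\eta)r$. Almost surely, any $r$ rows of the $F_0\times r$ evaluation matrix of $\mathcal V$ are independent.

Forster's theorem [19] states that for such rows $u_f$ there is an invertible matrix $A$ with

$$\sum_f\frac{(Au_f)(Au_f)^T}{|Au_f|^2}=\frac{F_0}{r}I.$$

Rescale coordinate $f$ of both subspaces by $1/|Au_f|$. This preserves the inclusions. The orthogonal projection $T$ onto $\mathcal V$ now has constant diagonal $\rho=r/F_0\ge1-3\eta$. Let $Q$ be the orthogonal projection onto $\mathcal U^\perp$, which has rank at least $\eta r$.

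Every user sends independent $\mathcal N(0,pT)$ vectors. Here $p=\max\{P/2,p_0\}$, and the constant $p_0\ge1$ is chosen below.

**The legitimate rate.** Receiver $i\in\mathcal A$ removes all interference by applying $Q$. The singular values of $QH_{ii}T$ are at most one, so its mutual information in the group is at least

$$\tfrac12\log(1+p)\,\mathrm{tr}(QH_{ii}TH_{ii}).$$

The direct gains are independent of $Q$ and $T$. The trace therefore has mean at least $v\rho\,\mathrm{tr}\,Q\ge cF_0$, and it is at most $F_0$. Apply Chebyshev's inequality over the groups. With probability at least $1-C/K^2$, every active user has mutual information at least $c_1F\log(1+p)$ per time slot.

**The leakage.** Within one group, define

$$\Phi(m)=\mathbb E\log\det\Big(I+p\sum_{l\le m}G_lTG_l^T\Big).$$

This function is concave in $m$, and Jensen's inequality gives $\Phi(K)\le NF_0\log(1+pK)$. We claim that, for $m=\lceil(1-2\eta)K\rceil$,

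$$\Phi(m)\ge F_0(N-\sqrt K)\log(pN/e)-CKF_0. \tag{12}$$

First we exchange the logarithm and the expectation. If $y$ is a vector-valued affine function of a standard Gaussian vector, then

$$\mathbb E\log|y|^2\ge\log\mathbb E|y|^2-C.$$

Indeed, after diagonalizing, $|y|^2$ is a nonnegative combination of a constant and terms $(a+\xi)^2$, with $\xi$ standard normal. Concavity of the logarithm reduces the claim to $\inf_a\mathbb E\log\frac{(a+\xi)^2}{a^2+1}>-\infty$.

The determinant in $\Phi(m)$ is the sum of the squared minors of $\sqrt p\,[G_1T,\dots,G_mT]$. Each minor is affine in each vector $g_l(f)$, because that vector enters through a rank-one term. Applying the last inequality to the $mF_0$ vectors in turn gives

$$\Phi(m)\ge\log\mathbb E\det\Big(I+p\sum_{l\le m}G_lTG_l^T\Big)-CmF_0.$$

Next, expand the expected determinant by the Cauchy–Binet formula. The cross terms vanish on changing the sign of a single $g_l(f)$. What remains is

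$$\sum_{\mathcal S_1,\dots,\mathcal S_m}\ \prod_l\det T_{\mathcal S_l}\ \prod_fp^{n_f}N(N-1)\cdots(N-n_f+1).$$

Here each $\mathcal S_l$ ranges over the sets of slots in the group, $T_{\mathcal S_l}$ is the principal submatrix, and $n_f$ counts the sets containing $f$.

There are independent random sets $\mathcal T_l$ with $\Pr\{\mathcal S\subset\mathcal T_l\}=\det T_{\mathcal S}$ for all $\mathcal S$ [20]. The sum is thus an expectation, over the $\mathcal T_l$, of a sum over subsets $\mathcal S_l\subset\mathcal T_l$. Let $t_f$ count the sets $\mathcal T_l$ containing $f$. Keeping a single choice of subsets with $n_f=\min\{N,t_f\}$ bounds the sum below by

$$\mathbb E\prod_f(pN/e)^{\min\{N,t_f\}}.$$

Each $t_f$ is binomial with mean $m\rho\ge N$, so $\mathbb E\min\{N,t_f\}\ge N-\sqrt K$. Jensen's inequality now proves (12).

It follows that $\Phi(K)-\Phi(m)\le CKF_0$ for large $K$, with $C$ independent of $p_0$. Since $K-k-m\ge\eta K/2$, concavity gives

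$$\Phi(K-k+1)-\Phi(K-k)\le CF_0.$$

For $j\in\mathcal A$, let $\mathcal L_j(G)=I(X_j;Y_e\mid X_{\mathcal A\setminus j})$ for one time slot and all groups. We have shown that $\mathbb E\mathcal L_j\le C_1F$. The contributions of the groups are independent. Each is at most $\frac12\sum_f\log(1+p|g_j(f)|^2)$, and so has second moment at most $CF_0^2\log^2K$.

By Chebyshev's inequality, with probability at least $1-1/(2K)$ we have $\mathcal L_j\le2C_1F$ for all $j\in\mathcal A$. Call such a $G$ good. For good $G$, independence of the inputs gives

$$I(X_{\mathcal S};Y_e)\le\sum_{j\in\mathcal S}\mathcal L_j\le2C_1F|\mathcal S|\qquad\text{for all }\mathcal S\subset\mathcal A. \tag{13}$$

**The codebooks.** Each active user draws an i.i.d. Gaussian codebook with $e^{nR'}$ codewords per message, where $R'=3C_1F$. It sends a uniformly chosen codeword from the bin of its message. Decoding is reliable at any message rate below $c_1\log(1+p)-3C_1$ per time-frequency slot.

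For secrecy we use the resolvability argument of [21]. Let $\iota_{\mathcal S}$ be the information density of $X_{\mathcal S}$ and $Y_e$ over the $n$ time slots. Averaging over the codewords that were not sent, Jensen's inequality bounds the mean of $I(W;Y_e)$ over codebooks by

$$\mathbb E\log\Big(1+\sum_{\emptyset\ne\mathcal S\subset\mathcal A}e^{\iota_{\mathcal S}-n|\mathcal S|R'}\Big).$$

For good $G$, (13) shows that each exponent is a sum of $n$ i.i.d. terms with negative mean. These terms have exponential moments near zero. Since $\log(1+y)\le y^u/u$ for $0<u\le1$, the bound tends to zero.

By Fubini's theorem and Markov's inequality, for large $n$ most codebooks are reliable and have leakage at most $\epsilon$ for a set of $G$ of probability at least $1-1/K$. By the law of large numbers, most also have average power below $2p$.

Finally, choose $p_0$ so that $c_1\log(1+p_0)\ge6C_1$, and use the scheme during a fraction $P/(2p)$ of the time. The power constraint holds, and each of the $k$ active users achieves a secrecy rate of at least $cL$. ∎
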